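\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{main}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\OQ}{\Omega^{\Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

\title[Self-equivalences of a fibration]{Self-equivalences of a fibration:\\ a short proof of the F\'elix--Lupton--Smith theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'elix, Lupton and Smith identified the rational Samelson Lie algebra of the monoid of self-equivalences of a fibration with the homology of the derivations of its relative Sullivan model. We give a short proof. After looping once, both sides are homotopy groups of spaces of sections. The bundles are compared by the formula $\theta\mapsto\eta+dt\cdot\theta$, and the comparison only has to be checked over a point. There it is the duality between homotopy groups and the generators of a Sullivan model.
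\end{abstract}

\maketitle

\section{Introduction}

For a fibration $p\colon E\to B$, let $\Aut(p)_\circ$ be the identity component of the monoid of maps $E\to E$ over $B$. Write $A(-)$ for rational polynomial forms. A \emph{relative Sullivan model} of $p$ is a commutative square of commutative differential graded algebras (cdgas)
\[
\begin{CD}
R=\Lambda V @>>> C=\Lambda V\otimes\Lambda W\\
@V{\simeq}VV @V{\simeq}V{\eta}V\\
A(B) @>{p^*}>> A(E).
\end{CD}
\]
Here $R$ is a Sullivan algebra, and $V$ and $W$ lie in positive degrees. The space $W$ has a well-ordered basis such that each $dw$ lies in the subalgebra generated by $R$ and the basis elements before $w$.

For a dg $C$-module $N$, let $\Der_R(C,N)$ be the following $\mathbb Z$-graded chain complex. An element of degree $n$ is a linear map $\theta\colon C\to N$ that lowers degrees by $n$, vanishes on $R$, and satisfies $\theta(ab)=\theta(a)b+(-1)^{n|a|}a\,\theta(b)$. The differential is $\partial\theta=d\theta-(-1)^n\theta d$. The graded commutator makes $\g=\Der_R(C,C)$ a dg Lie algebra.

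\begin{main}[{F\'elix--Lupton--Smith \cite[Theorem 1]{FLS}}]
Let $p\colon E\to B$ be a fibration of simply connected CW complexes with $E$ finite. There are linear isomorphisms
\[
\pi_n(\Aut(p)_\circ)\otimes\Q\;\cong\;H_n(\g),\qquad n\ge1,
\]
that carry the Samelson product to the commutator bracket.
\end{main}

Under these hypotheses $B=p(E)$ is compact, hence finite. We shall use only that $E$ has the homotopy type of a finite complex and that $B$ has finite rational Betti numbers. The fibre need not be finite or simply connected, and the model need not be minimal.

\subsection*{Previous proofs}
The case $B=*$ goes back to Sullivan \cite[\S11]{Su}. Homotopy groups of ordinary mapping spaces were described by derivations in \cite{BL,LS,BM}, and Hertl \cite{He} has recently treated self-equivalences fixing a subcomplex.

The only proof of the full theorem that I know is the original one. It establishes two lifting lemmas for cdga maps under one map and over another. It uses them to construct models of maps and homotopies, and then compares topological and algebraic homotopy classes by induction over a Moore--Postnikov tower \cite[Propositions 3.1--3.4]{FLS}. It also needs the Hilton--Mislin--Roitberg theorems on nilpotence and localization of function spaces \cite[Proposition 2.1]{FLS}.

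When the base and fibre are finite and simply connected, Buijs and Smith \cite{BS} prove more: a truncation of $\g$ is a Quillen model of $B\Aut(p)_\circ$. Their proof takes as input the classification of fibrations, Lie models of function spaces, and the case $B=*$ of their statement. Berglund \cite{Be} obtains related models, also starting from the absolute case.

\subsection*{What is new}
The contribution of this note is the proof. It uses no lifting lemmas or homotopies for cdga maps, no Postnikov induction, no nilpotent groups, and no theorem on models or localization of function spaces. It does not assume the case $B=*$. These tools are replaced by two explicit maps of bundles over $E$, each of which is shown to be an equivalence by inspecting a fibre (Propositions \ref{lin} and \ref{rat}). The bracket then passes from algebra to topology because left and right composition commute. All degrees $n\ge1$ are treated together.

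Several ingredients are borrowed. F\'elix and Thomas \cite{FT} regarded loops of self-equivalences as sections of the free loop fibration, which they studied with Haefliger's model. The formula $\eta+dt\cdot\theta$ underlies the free loop space model of \cite{VS}. Rationalizing an H-space by a telescope of power maps is classical. Simplicial groups of algebraic automorphisms act on realizations in \cite{Be}, among other places. The commutator identity \eqref{comm} is essentially the computation in \cite[\S4]{FLS}.

\section{Standard facts and notation}

We work with simplicial sets. Put $S^1=\Delta^1/\partial\Delta^1$, $S^n=(S^1)^{\wedge n}$ and $\Omega=\Map_*(S^1,-)$. For $n\ge1$ the closed form $u_n=dt_1\cdots dt_n$ on $S^n$ generates the reduced cohomology, and $u_n^2=0$. Let $u_0$ be the function on $S^0$ equal to $0$ at the base point and $1$ at the other point. We pull back along evident maps without changing notation. The proof uses four textbook facts.

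\medskip\noindent
\textbf{(A) Forms} \cite[\S10]{FHT}. A form on $K$ is a compatible family of forms on its simplices. The cdga $A(K)$ naturally computes the ring $H^*(K;\Q)$. For $L\subset K$ the restriction $A(K)\to A(L)$ is onto. Its kernel is denoted $A(K,L)$.

\medskip\noindent
\textbf{(B) Realization} \cite[\S\S8, 11]{BG}, \cite[\S\S15, 17]{FHT}. For a cdga $C$, put $\langle C\rangle_k=\Hom_{\rm cdga}(C,A(\Delta^k))$. Maps $K\to\langle C\rangle$ are the same as cdga maps $C\to A(K)$. A relative Sullivan algebra realizes to a Kan fibration. Suppose that $C$ is a Sullivan model of a simply connected space $K$ with finite rational Betti numbers, and let $\varepsilon\colon C\to\Q$ be the augmentation. Then $\langle C\rangle$ is simply connected, the map $K\to\langle C\rangle$ induces $\pi_nK\otimes\Q\cong\pi_n\langle C\rangle$, and
\[
H_n\Der_\Q(C,\Q)\longrightarrow\pi_n\langle C\rangle,\qquad[\theta]\longmapsto[\varepsilon+u_n\theta]
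\]
is bijective for $n\ge1$. The last statement is the usual duality between generators and homotopy groups: $\Der_\Q(C,\Q)$ is dual to the complex of indecomposables of $C$, and $\varepsilon+u_n\theta$ has linear part $\theta$.

\medskip\noindent
\textbf{(C) Sections} \cite[Chapters I, II]{GJ}. For a Kan fibration $P\to E$ and a map $K\to E$, let $\Gamma(K;P)$ be the Kan complex of lifts to $P$. Thus a map $Z\to\Gamma(K;P)$ is a lift of $Z\times K\to K\to E$. For a vertex $e$, the space $\Gamma(e;P)$ is the fibre $P_e$. Simplicial sets over $E$ form a simplicial model category with all objects cofibrant, which gives the following.
\begin{enumerate}
\item[(C1)] A map of Kan fibrations over $E$ that is a weak equivalence on every fibre is a fibre homotopy equivalence. It therefore induces a homotopy equivalence on each $\Gamma(K;-)$.
\item[(C2)] If $K\to E$ is a weak equivalence, so is $\Gamma(E;P)\to\Gamma(K;P)$.
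\item[(C3)] If $P$ has a given section and $S$ is pointed, then applying $\Map_*(S,-)$ fibrewise gives a Kan fibration over $E$. Its space of lifts over $K$ is $\Map_*(S,\Gamma(K;P))$. For $S=S^1$ we denote it by $\Omega_EP$.
\end{enumerate}

\medskip\noindent
\textbf{(D) Samelson products} \cite[Chapter X]{Wh}. Let $G$ be a Kan simplicial monoid, based at $1$. For connected pointed $Z$, pointwise multiplication makes $[Z,G]_*$ a group. For $Z=S^n$ this group is $\pi_nG$. Let $q\colon S^m\times S^n\to S^{m+n}$ be the quotient map. For any pointed Kan complex $M$, a class in $\pi_{m+n}M$ whose image under $q^*$ is trivial is itself trivial. (Use the Puppe sequence: $S^m\vee S^n\subset S^m\times S^n$ has a retraction after suspension.) The Samelson product of $\alpha\in\pi_mG$ and $\beta\in\pi_nG$ is defined by $q^*\langle\alpha,\beta\rangle=\alpha\beta\alpha^{-1}\beta^{-1}$, and it is bilinear.

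\subsection*{The set-up}
Replace $E$ and $B$ by their singular complexes. This does not change the homotopy groups or Samelson products in the theorem. Indeed, the natural monoid map
\[
\Sing\Map_B(E,E)\longrightarrow\Map_{\Sing B}(\Sing E,\Sing E)=\Sing\Map_B(|\Sing E|,E)
\]
is restriction along the homotopy equivalence $|\Sing E|\to E$. It is a weak equivalence because $p$ is a fibration.

Put $X=\langle C\rangle$ and $Y=\langle R\rangle$. By (B), the model gives a Kan fibration $X\to Y$ and a map $h\colon E\to X$, corresponding to $\eta$, that covers a map $B\to Y$. Consider the Kan fibrations
\[
P=E\times_BE\qquad\text{and}\qquad P'=E\times_YX
\]
over the first factor $E$, with sections $(1,1)$ and $(1,h)$. Their spaces of sections are
\[
G=\Map_B(E,E),\ \text{based at }1,\qquad\text{and}\qquad M=\Map_Y(E,X),\ \text{based at }h.
\]
The map $1\times h\colon P\to P'$ induces the map $G\to M$, $f\mapsto hf$. We will identify both sides of the theorem with $\pi_nM$.

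\section{The loop bundle is linear}

\begin{lemma}\label{exact}
The functor $\Der_R(C,-)$ preserves surjections and quasi-isomorphisms.
\end{lemma}

\begin{proof}
As a graded vector space $\Der_R(C,N)=\Hom(W,N)$, which gives the first claim. For the second, by taking mapping cones it suffices to treat an acyclic $N$. Given an $n$-cycle $\theta$, we define $\sigma$ with $\partial\sigma=\theta$ recursively on the basis of $W$. If this has been done for the elements before $w$, then $\theta w-(-1)^n\sigma(dw)$ is a cocycle of $N$. Let $\sigma w$ be a primitive of it.
\end{proof}

For $L\subset K\to E$, pulling back $\eta$ makes $A(K,L)$ a dg $C$-module. Put
\[
D(K,L)=\Der_R(C,A(K,L)),\qquad D(K)=D(K,\varnothing).
\]
Define a simplicial set $T$ over $E$ as follows: a simplex of $T$ above $\Delta^k\to E$ is a $1$-cycle of $D(\Delta^k)$. By (A), the lifts of any map $K\to E$ to $T$ are the $1$-cycles of $D(K)$. We give $T$ the zero section.

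\begin{lemma}\label{T}
The map $T\to E$ is a Kan fibration. For every $K\to E$ and $n\ge1$, the rule $\theta\mapsto u_{n-1}\theta$ induces a bijection $H_nD(K)\to\pi_{n-1}\Gamma(K;T)$.
\end{lemma}

\begin{proof}
For a horn $\Lambda^k_i\subset\Delta^k\to E$, the map $D(\Delta^k)\to D(\Lambda^k_i)$ is a surjective quasi-isomorphism by (A) and Lemma \ref{exact}. It is therefore onto on cycles, which is the Kan condition.

Based maps $Z\to\Gamma(K;T)$ are the $1$-cycles of $D(Z\times K,*\times K)$. Based homotopies are the $1$-cycles of $D(\Delta^1\times Z\times K,\Delta^1\times *\times K)$. Homologous cycles $\theta$ and $\theta+\partial\sigma$ are joined by the homotopy $\theta+\partial(t\sigma)$, where $t$ is the coordinate on $\Delta^1$. Conversely, pulling back along the projection that forgets $\Delta^1$ is a quasi-isomorphism between the two complexes, by Lemma \ref{exact}. Both end restrictions are left inverse to it, so they agree on homology, and homotopic cycles are homologous. Hence
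\[
[Z,\Gamma(K;T)]_*=H_1D(Z\times K,*\times K).
\]
Take $Z=S^{n-1}$. By the K\"unneth formula, multiplication by $u_{n-1}$ is a quasi-isomorphism of $C$-modules $A(K)\to A(S^{n-1}\times K,*\times K)$ of degree $n-1$. Now apply Lemma \ref{exact}.
\end{proof}

By (B), a lift of $K\to E$ to $\Omega_EP'$ is a cdga map $C\to A(S^1\times K)$ that agrees with $\eta$ on $R$ and restricts to $\eta$ over $*\times K$. If $\theta$ is a $1$-cycle of $D(K)$, then
\[
\ell(\theta)=\eta+dt\cdot\theta
\]
is such a map. It is multiplicative because $\theta$ is a derivation and $(dt)^2=0$, and it commutes with $d$ because $\partial\theta=0$. The formula is natural in $K$, so it defines a section-preserving map $\ell\colon T\to\Omega_EP'$ over $E$. For an $n$-cycle $\theta$ of $D(K)$ we have
\begin{equation}\label{ell}
\ell(u_{n-1}\theta)=\eta+u_n\theta .
\end{equation}

\begin{proposition}\label{lin}
The map $\ell\colon T\to\Omega_EP'$ is a fibre homotopy equivalence.
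\end{proposition}

\begin{proof}
By (C1) it suffices to look over a vertex $e$, where $\eta$ becomes the augmentation $\varepsilon$. Nothing in this section has used that $\eta$ is a quasi-isomorphism. We may therefore repeat the construction with $\Q\to C$ and $\Q\to R$ in place of $R\to C$, obtaining bundles $T^C$ and $T^R$. This gives a commutative diagram
\[
\begin{CD}
T_e @>>> T^C_e @>>> T^R_e\\
@V{\ell}VV @V{\ell}VV @V{\ell}VV\\
\Omega P'_e @>>> \Omega X @>>> \Omega Y
\end{CD}
\]
whose bottom row is a fibre sequence. In simplicial degree $k$, the top row consists of the $1$-cycles in the short exact sequence
\[
0\to\Der_R(C,A(\Delta^k))\to\Der_\Q(C,A(\Delta^k))\to\Der_\Q(R,A(\Delta^k))\to0 .
\]
By Lemma \ref{exact}, $H_0$ of the first complex is $H_0\Der_R(C,\Q)$, which vanishes because $W^0=0$. So $1$-cycles of the third complex lift to $1$-cycles of the second. The top row is thus a short exact sequence of simplicial vector spaces, hence also a fibre sequence.

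By Lemma \ref{T} with $K=e$ and by \eqref{ell}, the middle and right vertical maps induce on $\pi_{n-1}$ exactly the bijections in (B), for all $n\ge1$. Since $\Omega X$ and $\Omega Y$ are connected, these two maps are weak equivalences. Hence so is the map of fibres.
\end{proof}

The quasi-isomorphism $\eta$ gives $H_n(\g)\cong H_nD(E)$ by Lemma \ref{exact}. Taking sections over $E$ in Proposition \ref{lin}, and using Lemma \ref{T} and \eqref{ell}, we obtain bijections
\begin{equation}\label{lambda}
\lambda\colon H_n(\g)\xrightarrow{\ \cong\ }\pi_{n-1}\Omega M=\pi_nM,\qquad[\theta]\longmapsto[\eta+u_n\cdot(\eta\circ\theta)]\qquad(n\ge1).
\end{equation}

\section{Sums and commutators}

Let $U_k$ be the group of automorphisms of the cdga $A(\Delta^k)\otimes C$ that fix $A(\Delta^k)\otimes R$ pointwise, with the product $ab=b\circ a$. Extension of scalars makes these a simplicial group $U$. A $k$-simplex of $X$ is the same as an $A(\Delta^k)$-linear cdga map $x\colon A(\Delta^k)\otimes C\to A(\Delta^k)$. So $a\cdot x=x\circ a$ defines a left action of $U$ on $X$ over $Y$. Consequently $U$ acts on $M=\Map_Y(E,X)$ from the left. The monoid $G$ acts on $M$ from the right by precomposition, and the two actions commute.

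Let $\theta\in\g$ be a cycle of degree $n\ge1$, and let $u$ be a closed $n$-form on $Z$ with $u^2=0$. Over each simplex of $Z$, the operator
\[
u\theta\colon\ \omega\otimes c\longmapsto\omega u\otimes\theta c
\]
is a derivation of degree $0$ that commutes with $d$. Since $u^2=0$, the operator $1+u\theta$ is multiplicative and has inverse $1-u\theta$. It therefore defines a map $Z\to U$. In particular we have based maps
\[
e_\theta=1+u_n\theta\colon S^n\to U,\qquad\text{and \eqref{lambda} reads}\qquad\lambda[\theta]=[e_\theta\cdot h].
\]

For cycles of the same degree, $e_\theta e_\varphi=e_{\theta+\varphi}$. The orbit map $U\to M$, $a\mapsto a\cdot h$, induces a homomorphism on $\pi_n$, so $\lambda$ is an isomorphism of groups. In particular $\pi_nM$ is a rational vector space, also for $n=1$.

Now let $\theta$ and $\varphi$ be cycles of degrees $m,n\ge1$. On $S^m\times S^n$, let $u=u_m$ and $v=u_n$ be pulled back from the two factors, so that $uv=q^*u_{m+n}$. Every term containing $u$ twice or $v$ twice vanishes. Hence, as maps $S^m\times S^n\to U$,
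\begin{equation}\label{comm}
\begin{aligned}
e_\theta e_\varphi e_\theta^{-1}e_\varphi^{-1}
&=(1-v\varphi)\circ(1-u\theta)\circ(1+v\varphi)\circ(1+u\theta)\\
&=1+uv\,(\varphi\circ\theta)-vu\,(\theta\circ\varphi)\;=\;q^*e_{[\varphi,\theta]}.
\end{aligned}
\end{equation}

\section{Rationalization}

\begin{proposition}\label{rat}
The map $f\mapsto hf$ induces isomorphisms $\pi_nG\otimes\Q\cong\pi_nM$ for $n\ge1$.
\end{proposition}

\begin{proof}
Let $S$ be the nerve of the group $\mathbb Z$. It is a model of the circle on which multiplication by $k$ is a based map of degree $k$. For a pointed Kan complex $Z$, put
\[
\OQ Z=\colim\Bigl(\Map_*(S,Z)\xrightarrow{2^*}\Map_*(S,Z)\xrightarrow{3^*}\Map_*(S,Z)\xrightarrow{4^*}\cdots\Bigr).
\]
Sequential colimits of simplicial sets preserve Kan fibrations, fibres and homotopy groups. So $\OQ$ preserves fibre sequences, and $\pi_{n-1}\OQ Z=\pi_nZ\otimes\Q$ naturally whenever $\pi_nZ$ is abelian. Performing the construction fibrewise, by (C3), gives a map of Kan fibrations $\OQ_EP\to\OQ_EP'$ over $E$.

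For a vertex $e$, apply $\OQ$ to the map from the fibre sequence $P_e\to E\to B$ to the fibre sequence $P'_e\to X\to Y$. By (B), the maps $\OQ E\to\OQ X$ and $\OQ B\to\OQ Y$ are weak equivalences of connected spaces. Hence $\OQ P_e\to\OQ P'_e$ is a weak equivalence. By (C1), $\OQ_EP\to\OQ_EP'$ is a fibre homotopy equivalence.

Since $E$ has the homotopy type of a finite complex, there is a weak equivalence $K\to E$ with $K$ a finite simplicial set. Each $\Delta^k\times K$ is finite, so $\Gamma(K;-)$ commutes with sequential colimits. Taking lifts over $K$ therefore gives a homotopy equivalence
\[
\OQ\,\Gamma(K;P)\longrightarrow\OQ\,\Gamma(K;P').
\]
By (C2) we may replace $\Gamma(K;P)\to\Gamma(K;P')$ by $G\to M$. The group $\pi_1G$ is abelian because $G$ is a monoid, and every $\pi_nM$ is a rational vector space by Section 4. Taking $\pi_{n-1}$ gives $\pi_nG\otimes\Q\cong\pi_nM\otimes\Q=\pi_nM$.
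\end{proof}

\section{Proof of the theorem}

For $\alpha\in\pi_nG$ put $\Phi(\alpha)=\lambda^{-1}(h\alpha)$. By Section 4 and Proposition \ref{rat}, $\Phi$ extends to a linear isomorphism $\pi_nG\otimes\Q\to H_n(\g)$ for every $n\ge1$. It is characterized by
\[
\Phi(\alpha)=[\theta]\iff h\alpha=e_\theta h\ \text{ in }\pi_nM .
\]

Let $\alpha\in\pi_mG$ and $\beta\in\pi_nG$, with $\Phi(\alpha)=[\theta]$ and $\Phi(\beta)=[\varphi]$. Pull everything back to $Z=S^m\times S^n$. The groups $[Z,U]_*$ and $[Z,G]_*$ have commuting actions on the set $[Z,M]_*$, in which $h$ denotes the constant class. From $h\alpha=e_\theta h$ we get $h\alpha^{-1}=e_\theta^{-1}h$, and likewise for $\beta$. Moving $h$ to the right one factor at a time gives
\[
h\,\alpha\beta\alpha^{-1}\beta^{-1}=e_\theta e_\varphi e_\theta^{-1}e_\varphi^{-1}\,h .
\]
By \eqref{comm}, this says that $q^*$ sends the class $e_{[\varphi,\theta]}^{-1}\,h\,\langle\alpha,\beta\rangle\in\pi_{m+n}M$ to the constant class. By (D) that class is trivial. Thus $h\langle\alpha,\beta\rangle=e_{[\varphi,\theta]}h$, that is,
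\[
\Phi\langle\alpha,\beta\rangle=[\Phi\beta,\Phi\alpha]=-(-1)^{mn}[\Phi\alpha,\Phi\beta].
\]
The signs $s_n=-(-1)^{n(n-1)/2}$ satisfy $s_{m+n}=-(-1)^{mn}s_ms_n$. Hence the isomorphisms
\[
s_n\Phi\colon\ \pi_n(\Aut(p)_\circ)\otimes\Q\longrightarrow H_n(\g)
\]
carry the Samelson product to the commutator bracket. \qed

\begin{remark}
If one reads ``$E$ finite'' only up to homotopy, then finiteness of the Betti numbers of $B$ is no longer automatic, and it cannot simply be dropped. Take the path fibration over a countably infinite wedge $B$ of $2$-spheres, with its relative minimal model. Then $\pi_1\Aut(p)_\circ\cong\pi_2B$ is countable, by (C2). But $C$ is acyclic, so $W^1$ is infinite-dimensional, and Lemma \ref{exact} shows that $H_1(\g)\cong\Hom(W^1,\Q)$ is uncountable.
\end{remark}

\end{document}
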